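# An elementary proof of Shestakov's theorem on skew-symmetric identities of finitely generated alternative algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shestakov proved that, in characteristic 0, a multilinear skew-symmetric polynomial in sufficiently many variables vanishes in every $n$-generated alternative algebra if it vanishes in the free associative algebra. We give a proof from textbook facts, without superalgebras, Malcev algebras or the structure theory of PI-algebras. It also allows additional non-alternating variables, and works in every characteristic other than 2 and 3.

## 1. Introduction

In 1977 Shestakov [2] constructed a series of skew-symmetric polynomials that are nonzero in the free alternative algebra of infinite rank, but eventually vanish in each finitely generated alternative algebra. In 2022 he proved the following general statement.

**Theorem 1** (Shestakov [1]). *For every $n$ there is $N(n)$ with the following property. Over a field of characteristic $0$, every multilinear skew-symmetric polynomial in at least $N(n)$ variables that vanishes in the free associative algebra vanishes in every $n$-generated alternative algebra.*

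The proof in [1] is the only one I know of. It passes to the free alternative superalgebra on one odd generator and examines the elements of a basis. It depends on:

- the basis of that superalgebra and its relation to the free Malcev superalgebra, due to Shestakov and Zhukavets [3];
- the basis of the free Malcev superalgebra on one odd generator [4];
- the nilpotency of the radical of a finitely generated alternative PI-algebra [5], whose associative case is the Razmyslov–Kemer–Braun theorem;
- the theorems of Kaplansky and Kleinfeld on primitive algebras;
- Sverchkov's theorem that the ideal generated by $[[x,y]^2,x]$ lies in the associative center.

**What is new.** The proof below uses none of these results, and no lemma of [1]. From alternative algebra it uses only Artin's theorem, the Moufang identities and the Peirce multiplication rules [6, Chapter III]. From commutative algebra it uses the Nullstellensatz and Krull's intersection theorem [7]. Everything else is proved here. The argument gives a stronger statement at no extra cost.

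**Theorem 2.** *Let $F$ be a field of characteristic different from $2$ and $3$. For every $n$ there is $N$, depending only on $n$ and the characteristic, with the following property. If $k\ge N$, $l\ge0$, and the multilinear polynomial $f(x_1,\dots,x_k,y_1,\dots,y_l)$ vanishes in the free associative algebra, then*
$$\sum_{\sigma\in S_k}\operatorname{sgn}(\sigma)\,f(x_{\sigma(1)},\dots,x_{\sigma(k)},y_1,\dots,y_l)$$
*vanishes in every $n$-generated alternative $F$-algebra.*

If $l=0$ and $f$ is skew-symmetric, this sum is $k!\,f$. So Theorem 1 follows.

**The idea.** The ideal generated by an associator of Peirce components involves at most two Peirce indices. Roughly speaking, it sees at most two eigenvalues of any element $a$. This gives a Vandermonde identity (Proposition 6), which moves powers of $a$ from one argument of a polynomial to others. Applied to a minimal counterexample, it produces a smaller one.

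**Credit for the ingredients.** Lemma 3 is a computation in the manner of Bruck and Kleinfeld. Lemma 4(a) is known; see [8]. Lemma 4(b) applies the reduction for "strongly skew-symmetric" functions in [1, §2] to products of operators. Lemma 5 is a variant of the classical fact that three connected idempotents force associativity. Section 4 is Shirshov's method; see [9, Chapter 5]. Moving subwords between alternating arguments is the "pumping" method used for Kemer's theorem on Capelli identities of associative algebras; see [10, 11].

## 2. Multiplication operators

Throughout, $\operatorname{char}F\ne2,3$ and $A$ is an alternative $F$-algebra. We adjoin a unit if necessary, and do not count it among the generators. Write
$$u\circ v=uv+vu,\qquad (u,v,w)=(uv)w-u(vw),\qquad L_uw=uw,\qquad R_uw=wu.$$
Let $D$ be the ideal generated by all associators $(u,v,w)$. Let $\mathcal M$ be the algebra generated by all $L_u$ and $R_u$, and let $\mathcal L$ be the algebra generated by all $L_u$.

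By Artin's theorem, any two elements generate an associative subalgebra. In particular $L_{u^k}=L_u^k$. The associator is skew-symmetric, which gives
$$L_{u\circ v}=L_u\circ L_v,\qquad L_{uv}=L_uL_v+[L_u,R_v],\qquad R_{uv}=R_vR_u-[L_u,R_v].\tag{1}$$
Hence, if a set $X$ generates $A$, the left and right multiplications by elements of $X$ generate $\mathcal M$ as a unital algebra.

**Lemma 3.** *If $X$ generates $A$, then $D$ is spanned by the elements $T_1\cdots T_r\,(x,y,z)$, where $r\ge0$, $x,y,z\in X$, and each $T_i$ is a left or right multiplication by an element of $X$.*

*Proof.* These elements span an ideal. Factor it out. We show, by induction on total degree, that every associator of monomials in $X$ is then zero. This holds in degree 3. In higher degree such an associator is, up to sign, $g(p,q,u,v)=(pq,u,v)$ for monomials $p,q,u,v$.

Linearize the Moufang identities
$$(p,pq,v)=(p,q,v)p,\qquad (q,pq,v)=q(q,p,v)$$
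in the repeated variable. The right sides vanish by induction, so $g$ changes sign when $u$ is exchanged with $p$ or with $q$. It also changes sign when $u$ is exchanged with $v$. Thus $g$ is skew-symmetric. Every algebra satisfies
$$(pq,u,v)-(p,qu,v)+(p,q,uv)=p(q,u,v)+(p,q,u)v.$$
The left side is $3g(p,q,u,v)$, and the right side is zero by induction. ∎

**Lemma 4.** *There is $d=d(n)$ such that, for every $n$-generated $A$:*

(a) *under the product $\circ$, the algebra $A$ is generated by $1$ and $d$ elements $g_1,\dots,g_d$;*

(b) *$\mathcal M$ is spanned by the operators $L_{u_1}\cdots L_{u_{d+1}}R_v$ with $u_i,v\in A$.*

*Proof.* (a) In the free nonunital alternative algebra on $n$ generators, let $Q$ be the span of all $u\circ v$, or equivalently of all squares. It is an ideal, because
$$2uvu=u\circ(u\circ v)-u^2\circ v,\qquad u^2v=u\circ(uv)-uvu,\qquad vu^2=u^2\circ v-u^2v.\tag{2}$$
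In the quotient by $Q$ we have $R_x=-L_x$ and $L_xL_y=-L_yL_x$. So any product of $n+1$ multiplications by generators is zero there. By (1), every monomial of degree greater than $n+1$ therefore lies in $Q$, and so is a combination of $\circ$-products of shorter monomials. Take the $g_i$ to be the monomials of degrees $1,\dots,n+1$.

(b) Let $\mathcal L'$ be the span of the products of $d+1$ left multiplications. It contains all shorter products, since $L_1=1$. Let $\langle u_1,\dots,u_{d+2}\rangle$ denote the class of $L_{u_1}\cdots L_{u_{d+2}}$ modulo $\mathcal L'$.

This symbol vanishes if an entry is $1$. It is skew-symmetric because $L_u^2=L_{u^2}$. Also $\langle u^2,u,\dots\rangle=0$, because $L_{u^2}L_u=L_{u^3}$. Linearizing and using skew-symmetry, we get
$$\langle\dots,u\circ v,\dots,w\rangle=\langle\dots,u,\dots,v\circ w\rangle+\langle\dots,v,\dots,u\circ w\rangle .$$
By (a), this rule reduces each of the first $d+1$ entries to one of the $g_i$, at the expense of the last entry. Two entries then coincide, so the symbol is zero. Hence $\mathcal L=\mathcal L'$.

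By (1), $[L_u,R_v]\in\mathcal L$, so
$$R_vL_u\in L_uR_v+\mathcal L,\qquad R_vR_u\in R_{uv}+\mathcal L.$$
Since $R_1=1$, the space $\sum_v\mathcal LR_v$ is a right ideal of $\mathcal M$ containing $1$. It therefore equals $\mathcal M$. ∎

## 3. A Vandermonde identity

Let $1=\sum e_i$ be a decomposition into finitely many orthogonal idempotents of $A$. Then $A$ is the direct sum of the Peirce spaces $A_{ij}=e_iAe_j$, and
$$A_{ij}A_{jk}\subseteq A_{ik},\qquad A_{ij}A_{ij}\subseteq A_{ji},\qquad A_{ij}A_{kl}=0\ \text{ if } j\ne k \text{ and } (i,j)\neq(k,l).\tag{3}$$

**Lemma 5.** *If $y_1\in e_iA$, $y_2\in e_jA$ and $y_3\in e_kA$, with $i,j,k$ distinct, then*
$$L_{y_1}\mathcal M L_{y_2}\mathcal M L_{y_3}D=0 .$$

*Proof.* For a set $\Omega$ of indices, let $B$ be the sum of the $A_{pq}$ with $p,q\in\Omega$, and let $E$ be the sum of the other Peirce spaces. By (3), $B$ is a subalgebra and $BE+EB\subseteq E$.

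If $w$ lies in one of the Peirce spaces making up $E$, then $Bw=0$ or $wB=0$. So $(B,B,w)=0$ or $(w,B,B)=0$. By skew-symmetry, every associator with two entries in $B$ and one in $E$ vanishes. Thus $B$ acts associatively on $E$ from both sides, and consequently
$$I_\Omega=\{b\in B: bE=Eb=0\}$$
is an ideal of $A$ containing $(B,B,B)$.

We claim that $D\subseteq\sum_{|\Omega|\le2}I_\Omega$. Let each of $x,y,z$ lie in a Peirce space, and call $\{p,q\}$ the index set of $A_{pq}$.

- Suppose two of $x,y,z$ have the same index set $\Omega$. Then these two lie in $B$ and the third lies in $B$ or $E$. So $(x,y,z)\in I_\Omega$.
- Suppose the three index sets are different. By (3), any two of $x,y,z$ have zero product in at least one order. Every tournament on three vertices has a directed path through all three, so after renaming $xy=yz=0$. Then $(x,y,z)=0$.

This proves the claim. If $|\Omega|\le2$, one of $i,j,k$ lies outside $\Omega$. So one of $y_1,y_2,y_3$ lies in $E$ and annihilates the ideal $I_\Omega$. ∎

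Put $\Delta(\alpha,\beta,\gamma)=(\alpha-\beta)(\alpha-\gamma)(\beta-\gamma)$.

**Proposition 6.** *There is $s\ge1$, depending only on $n$ and $\operatorname{char}F$, with the following property. Write $\Delta^s=\sum\delta_{ijk}\alpha^i\beta^j\gamma^k$. Then in every $n$-generated $A$,*
$$\sum_{i,j,k}\delta_{ijk}\,L_a^i\,U\,L_a^j\,V\,L_a^k\,u=0\qquad(a\in A,\ \ U,V\in\mathcal M,\ \ u\in D).\tag{4}$$

*Proof.* Let $\mathcal F$ be the free unital alternative algebra on $a,y_1,\dots,y_r$, where $r=3d+12$. Let $P\subseteq\mathcal F$ be the space of elements that are multilinear in $y_1,\dots,y_r$. The substitutions
$$\lambda_i:\ y_i\mapsto ay_i,\qquad \rho_i:\ y_i\mapsto y_ia$$
commute. They make $P$ a module over the polynomial ring $S=F[\lambda_1,\rho_1,\dots,\lambda_r,\rho_r]$. Regard $\Delta=\Delta(\lambda_1,\lambda_2,\lambda_3)$ as an element of $S$, and put
$$f=L_{y_1}\,U\,L_{y_2}\,V\,L_{y_3}\,W\,(y_4,y_5,y_6)\in P .$$
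Here $U,V,W$ have the shape in Lemma 4(b), and together use each of $y_7,\dots,y_r$ once.

It suffices to prove that $\Delta^sf=0$ for some $s$. Indeed, (4) then follows from Lemma 4(b) on setting $y_1=y_2=y_3=1$. The equation $\Delta^sf=0$ has integer coefficients, and its validity is unaffected by extending the field. So we may take $F$ to be the algebraic closure of the prime field.

For a nonzero polynomial $p\in F[t]$, let $(p(a))$ be the ideal of $\mathcal F$ generated by $p(a)$.

*Step 1. For each such $p$ there is $\nu$ with $\Delta^\nu f\in(p(a))$.*

In $\bar{\mathcal F}=\mathcal F/(p(a))$ the element $a$ is algebraic. So there are orthogonal idempotents $e_i\in F[a]$ with sum $1$, and scalars $\xi_i$, such that $L_a-\xi_i$ acts nilpotently on $e_i\bar{\mathcal F}$.

Regard $f$ as a linear function of $y_1\otimes y_2\otimes y_3\in\bar{\mathcal F}^{\otimes3}$. The operators $\lambda_1,\lambda_2,\lambda_3$ act as $L_a$ on the respective factors, and preserve each summand $e_i\bar{\mathcal F}\otimes e_j\bar{\mathcal F}\otimes e_k\bar{\mathcal F}$. If $i,j,k$ are distinct, $f$ vanishes on this summand by Lemma 5. Otherwise one of the three factors of $\Delta$ acts nilpotently on it. So $\Delta^\nu f=0$ in $\bar{\mathcal F}$ for large $\nu$.

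*Step 2. The $S$-module $P$ is finitely generated, and*
$$P\cap(p(a))\subseteq\sum_i\big(p(\lambda_i)P+p(\rho_i)P\big).\tag{5}$$

Let $Y=\sum_iF[a]\,y_i\,F[a]$. Let $H$ be the span of all products of one or more elements of $Y$, with any bracketing. Skew-symmetry of the associator gives
$$b(uv)=(b\circ u)v-u(bv),\qquad (uv)b=u(b\circ v)-(ub)v .$$
Applied repeatedly, these rules push a multiplier $b\in F[a]$ onto the individual factors of such a product. Hence $\mathcal F=F[a]+H$. So $P$ is generated over $S$ by the finitely many multilinear monomials in $y_1,\dots,y_r$ alone.

Let $H_p$ be the span of those products that have a factor in $p(a)Y+Yp(a)$. The same rules show that $p(a)F[a]+H_p$ is an ideal, so it contains $(p(a))$. Taking components multilinear in the $y_i$ gives (5).

*Step 3. Some power of $\Delta$ annihilates $f$.*

Suppose not. By the Nullstellensatz, some maximal ideal $\mathfrak m$ of $S$ contains the annihilator of $f$ but not $\Delta$. By Krull's intersection theorem, every element of $\bigcap_j\mathfrak m^jP$ is annihilated by an element of $1+\mathfrak m$. Hence $f\notin\mathfrak m^jP$ for some $j$.

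Since $S/\mathfrak m^j$ is finite-dimensional, there is a nonzero $p$ with $p(\lambda_i),p(\rho_i)\in\mathfrak m^j$ for all $i$. Steps 1 and 2 give $\Delta^\nu f\in\mathfrak m^jP$. But $\Delta$ is invertible modulo $\mathfrak m^j$. So $f\in\mathfrak m^jP$, a contradiction. ∎

The lexicographically leading term of $\Delta^s$ is $\alpha^{2s}\beta^s$, with coefficient $1$. Put $m=3s+2$. Take $U=V=L_b$ in (4) and linearize completely in $a$ and $b$. After renumbering the variables, we obtain scalars $\kappa_\sigma$ with $\kappa_{\mathrm{id}}=1$ such that
$$\sum_{\sigma\in S_m}\kappa_\sigma\,L_{a_{\sigma(1)}}\cdots L_{a_{\sigma(m)}}\,u=0\qquad(a_1,\dots,a_m\in A,\ \ u\in D).\tag{6}$$

## 4. Words

Order the words in letters $b_1<\dots<b_d$ first by length and then lexicographically. This is a well-ordering compatible with concatenation. A *factor* of a word is a block of consecutive letters.

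A *Jordan polynomial* is an element of the free associative algebra $F\langle b_1,\dots,b_d\rangle$ obtained from $1$ and the letters by linear combinations and $\circ$. Call a nonempty word $v$ *good* if there is a Jordan polynomial
$$\hat v=v+(\text{a combination of smaller words}).$$
Powers of a letter are good.

**Lemma 7.** *A word that begins with its largest letter $z$ and ends with a smaller letter $y$ is good.*

*Proof.* Write the word as $uz^ey$ with $e\ge0$, where $u$ is either a positive power of $z$ or a shorter word of the same kind. By induction $u$ is good. The element $\hat uz^ey+yz^e\hat u$ is a Jordan polynomial, by the linearization of the first identity in (2). Its largest word is $uz^ey$, with coefficient $1$. ∎

**Lemma 8.** *For all $d,m$ there is $C=C(d,m)$ such that every word of length at least $C$ has a factor of one of two kinds:*

(i) *$v^m$, with $v$ good;*

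(ii) *$u_1\cdots u_m$, with all $u_i$ good and $u_{\sigma(1)}\cdots u_{\sigma(m)}<u_1\cdots u_m$ for every $\sigma\ne\mathrm{id}$.*

*Proof.* Use induction on $d$, starting from $C(1,m)=m$. Let $z=b_d$, and let $w$ have no factor of either kind. Call a place in $w$ a *cut* if it has $z$ immediately on its right and a smaller letter immediately on its left. The factor between any two cuts is good, by Lemma 7.

A factor with no cut inside is a power of $z$ followed by a word without $z$, either part possibly empty. So every factor of length $h=m+C(d-1,m)$ has a cut inside.

If $w$ is long enough in terms of $d$ and $m$, some word $p$ of length $mh+m^2h$ occurs in it $m+1$ times without overlap. Choose $m$ cuts inside the first $mh$ letters of $p$. For each, take the word of length $m^2h$ that follows it in $p$.

These $m$ words are distinct. Indeed, suppose two of them equal $q$, and let $v$ be the factor between the two cuts. Then $q$ is a prefix of $vq$, hence of $vvv\cdots$. As $v$ has length less than $mh$, the word $q$ begins with $v^m$, which is excluded.

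Number these words so that $q_1>\dots>q_m$. For $i\le m$, mark the chosen cut before $q_i$ in the $i$-th occurrence of $p$. Mark any cut in the last occurrence. The factors $u_1,\dots,u_m$ between consecutive marks are good, and $u_i$ begins with $q_i$. So $u_1\cdots u_m$ is of kind (ii), a contradiction. ∎

## 5. Proof of Theorem 2

Let $A$ be $n$-generated. Take $d$, $s$, $m=3s+2$ and $C=C(d,m)$ as above. Let $c$ be $2$ plus the number of words of length at most $C$, including the empty word.

**Proposition 9.** *For all $a_1,\dots,a_c\in A$, $W_1,\dots,W_c\in\mathcal M$ and $u\in D$,*
$$\sum_{\sigma\in S_c}\operatorname{sgn}(\sigma)\,L_{a_{\sigma(1)}}W_1\cdots L_{a_{\sigma(c)}}W_c\,u=0 .$$
*The same holds with $R$ in place of $L$.*

*Proof.* Let $F\langle b_1,\dots,b_d\rangle$ act on $A$ by $b_i\mapsto L_{g_i}$. By (1) and Lemma 4(a), the operators by which Jordan polynomials act are exactly the $L_a$ with $a\in A$. Fix the $W_i$ and $u$, and define the alternating multilinear function
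$$\varphi(w_1,\dots,w_c)=\sum_{\sigma\in S_c}\operatorname{sgn}(\sigma)\,w_{\sigma(1)}W_1\cdots w_{\sigma(c)}W_c\,u$$
on $F\langle b_1,\dots,b_d\rangle$. It suffices to show that $\varphi=0$.

Suppose not. Let $\mathbf w=(w_1,\dots,w_c)$ be the lexicographically least tuple of words with $\varphi(\mathbf w)\ne0$. Its entries are distinct. Truncate each of $w_1,\dots,w_{c-1}$ to its first $C$ letters, leaving shorter words unchanged. By the choice of $c$, two truncations coincide. So there are $i<j<c$ such that $w_i$ and $w_j$ have a common prefix of length $C$. Apply Lemma 8 to this prefix.

*Case (i): the prefix contains $v^m$ with $v$ good.* Write $w_i=pv^{2s}q$ and $w_j=pv^sq'$. Then
$$\sum_{e,f,g}\delta_{efg}\;\varphi(\dots,\,p\hat v^eq,\,\dots,\,p\hat v^fq',\,\dots,\,\hat v^gw_c)=0,\tag{7}$$
where only the entries in positions $i,j,c$ have been changed. Indeed, $\hat v$ acts as some $L_a$, so the contribution of each $\sigma\in S_c$ vanishes by (4). The order in which the three powers occur does not matter, since permuting the variables changes $\Delta^s$ at most by a sign.

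Expand (7) into tuples of words. The term $(e,f,g)=(2s,s,0)$ gives $\mathbf w$ with coefficient $1$, together with smaller tuples. Every other term has $e<2s$, or has $e=2s$ and $f<s$, so it gives only smaller tuples. By minimality $\varphi(\mathbf w)=0$, a contradiction.

*Case (ii): the prefix contains a factor $u_1\cdots u_m$ of kind (ii).* Write $w_i=pu_1\cdots u_mq$. By (6), the polynomial
$$\sum_{\sigma\in S_m}\kappa_\sigma\,p\,\hat u_{\sigma(1)}\cdots\hat u_{\sigma(m)}\,q$$
annihilates $D$. So putting it in position $i$ makes $\varphi$ vanish. This polynomial is $w_i$ plus a combination of smaller words. By minimality $\varphi(\mathbf w)=0$, again a contradiction.

Thus $\varphi=0$. The statement for $R$ follows by passing to the opposite algebra, which has the same $\mathcal M$ and $D$. ∎

*Proof of Theorem 2.* Put $N=2c+2$. Since $f$ vanishes in the free associative algebra, it lies in the associator ideal of the free alternative algebra. By Lemma 3, it is a combination of multilinear elements
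$$T_1\cdots T_r\,(z_1,z_2,z_3),$$
where the $z_i$ are variables and each $T_i$ is a left or right multiplication by a variable.

In each such element, at least $k-3\ge2c-1$ of $x_1,\dots,x_k$ occur in the operators $T_i$. So $c$ of them occur in left multiplications, or $c$ of them occur in right multiplications. By Proposition 9, alternating these $c$ variables gives an identity of $A$. The alternating sum over $S_k$ splits, by cosets of $S_c$, into a signed sum of copies of this identity with the variables renamed. Hence it vanishes in $A$. ∎

**Remark.** The proof gives $N$ explicitly in terms of $n$ and the exponent $s$ of Proposition 6, but gives no numerical value for $s$. The bound in [1] similarly depends on an unspecified nilpotency index.
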